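\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}

\title[Uniqueness and non-uniqueness at critical growth]{Uniqueness and non-uniqueness of ground states for critical Schr\"odinger equations and systems in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Hamiltonian system
\[
-\Delta u+V_0u=g(v),\qquad -\Delta v+V_0v=f(u)
\]
at critical Trudinger--Moser growth, where Cassani and Zhang left the uniqueness of the ground state open. If $f=g$, the system reduces to a single equation. We prove that this equation has at most one positive solution up to translations, and that the solution is nondegenerate, whenever $f(t)/t$ is an increasing, convex and log-concave function of $t^2$. No bound on the energy or on the Morse index is assumed. In particular we prove Majdoub's conjecture for $-\Delta u+u=\lambda ue^{u^2}$, previously known for ground states by a computer-assisted argument. If $f\ne g$, we show that uniqueness can fail: the standard critical model has two different ground states for suitable exponents and a suitable $V_0$.
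\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+V_0u=g(v)\\
-\Delta v+V_0v=f(u)
\end{cases}
\qquad u,v\in H^1(\R^2),
\end{equation}
where $V_0>0$ and $f,g$ are odd, with primitives $F,G$ vanishing at $0$. A \emph{ground state} is a nontrivial solution which minimizes the energy
\[
\int_{\R^2}\big(\nabla u\cdot\nabla v+V_0uv-F(u)-G(v)\big)\ud x
\]
among all nontrivial solutions. In view of the Trudinger--Moser inequality, growth like $e^{\alpha t^2}$ is called critical. The standard critical model is
\begin{equation}\label{model}
F(t)=|t|^p(e^{4\pi t^2}-1),\qquad G(t)=|t|^q(e^{4\pi t^2}-1),\qquad p,q>2 .
\end{equation}
For this model ground states exist for every $V_0$ \cite{DJJ}. Cassani and Zhang \cite{CZ} proved that they have constant sign, are radial, form a compact set modulo translations, and are the limit profiles of semiclassical states. They left open whether the ground state is unique. We show that it is unique if $p=q$, and that in general it is not.

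When $f=g$ is increasing, every solution has $u=v$, and \eqref{sys} becomes
\begin{equation}\label{eq}
-\Delta u+V_0u=f(u),\qquad u\in H^1(\R^2).
\end{equation}
We write $f(t)=t\,\kappa(t^2)$ and make the following assumptions:
\begin{itemize}
\item[$(K1)$] $\kappa\in C^1([0,\infty))$ is strictly increasing and $0\le\kappa(0)<V_0$;
\item[$(K2)$] $\kappa$ is convex;
\item[$(K3)$] $\log\kappa$ is concave on $(0,\infty)$.
\end{itemize}
For smooth $\kappa$ the last two conditions read $0\le\kappa\kappa''\le(\kappa')^2$. The extreme cases are the cubic nonlinearity and the critical nonlinearity $te^{t^2}$.

Our main results are the following.

\begin{theorem}\label{Th1}
Assume $(K1)$--$(K3)$. Then \eqref{eq} has at most one positive solution up to translations. If $u$ is a positive solution, the operator $-\Delta+V_0-f'(u)$ has Morse index one, and its kernel in $H^1(\R^2)$ is spanned by $\partial_1u$ and $\partial_2u$.
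\end{theorem}

Together with the existence theorem of Ruf and Sani \cite{RS}, this proves a conjecture of Majdoub \cite{Maj}.

\begin{corollary}\label{cor}
For every $\lambda\in(0,1)$ the equation $-\Delta u+u=\lambda ue^{u^2}$ has exactly one positive solution in $H^1(\R^2)$ up to translations, and this solution is nondegenerate.
\end{corollary}

\begin{theorem}\label{Th2}
Let $F,G$ be given by \eqref{model}.
\begin{itemize}
\item[$(i)$] If $p=q$, then for every $V_0>0$ system \eqref{sys} has exactly one positive solution up to translations. Up to sign it is the only ground state, and the kernel of the linearized system is spanned by its two partial derivatives.
\item[$(ii)$] Let $q>2$ and $B\ge2$. For every sufficiently large $p$ there is $V_0\in(0,1)$ such that \eqref{sys} has two ground states $(u_1,v_1)$ and $(u_2,v_2)$ with
\[
\|v_1\|_\infty\le 1/B,\qquad \|v_2\|_\infty\ge B .
\]
\end{itemize}
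\end{theorem}

\begin{remark}\label{rem}\rm
Some comments on the assumptions are in order.
\begin{itemize}
\item Conditions $(K2)$ and $(K3)$ hold for positive multiples of $te^{t^2}$, $t(e^{t^2}-1)$, $t(e^{t^2}-1-t^2)$, and of $t^me^{t^2}$ and $t^m$ with $m\ge3$.
\item They also hold for the model \eqref{model}, where
\[
\kappa(\rho)=\rho^{(p-2)/2}e^{4\pi\rho}\big(p+8\pi\rho-pe^{-4\pi\rho}\big).
\]
This is a sum of powers $\rho^a$, $a>1$, with positive coefficients, and each of the three factors is log-concave.
\item In Theorem \ref{Th2}$(ii)$ both $f$ and $g$ satisfy $(K1)$--$(K3)$. So the loss of uniqueness is an effect of the coupling. We do not determine the exact set of pairs $(p,q)$ for which it occurs.
\end{itemize}
\end{remark}

The uniqueness theory for \eqref{eq} goes back to Coffman \cite{Cof}, Kwong \cite{Kw} and McLeod \cite{McL}. The general criteria of Pucci and Serrin \cite{PS} and of Serrin and Tang \cite{ST} do not reach critical exponential growth; see \cite{Maj} for a discussion. Some structure is needed in any such theorem, since D\'avila, del Pino and Guerra \cite{DPG} found three positive solutions for a sum of two powers in $\R^3$. For exponential nonlinearities on a disc we refer to \cite{AKG,CLXZ}.

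The closest earlier result is due to Cassani, Zhang and Zhu \cite{CZZ}. For the nonlinearity $\lambda te^{t^2}$ they prove that the \emph{ground state} is unique and nondegenerate. Their argument applies to solutions with Morse index one and Dirichlet integral below $4\pi$, and it uses interval arithmetic to cover all $\lambda$. Theorem \ref{Th1} treats all positive solutions and a whole class of nonlinearities. Its proof needs no computer: the numerical constants come from a few values of $\exp$ and $\log$.

We take two ideas from \cite{CZZ}: the change of unknown \eqref{U}, and the splitting of the problem at the radius where $f(u)=V_0u$. The final shooting argument is the classical one of \cite{Cof,Kw,McL}. The main new ingredients are the inequality $\tau\le\Psi(\delta)$ of Lemma \ref{entropy} and the explicit barrier of Proposition \ref{inner}.

\subsection*{Overview}
Section \ref{s2} is devoted to the single equation. We derive a priori estimates for an arbitrary positive solution, use them to control the linearized equation, and deduce Theorem \ref{Th1}. In Section \ref{s3} we turn to the system. For large $p$ we show that the maximum of $|v|$ avoids a fixed interval and must jump across it as $V_0$ varies. This gives Theorem \ref{Th2}.

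\section{The single equation}\label{s2}

Throughout this section $(K1)$--$(K3)$ hold. After a dilation, which replaces $\kappa$ by $\kappa/V_0$, we may assume $V_0=1$.

Let $u$ be a positive solution of \eqref{eq}. By $(K3)$, $f(t)\le Cte^{Ct^2}$ for $t\ge0$. Hence the Trudinger--Moser inequality \cite{Cao} and elliptic regularity give $u\in C^2$ and $u\to0$ at infinity. By \cite{GNN,LN}, after a translation $u=u(r)$ is radial, with $u'<0$ for $r>0$. Since $\kappa(0)<1$, both $u$ and $u'$ decay exponentially. Let $\phi$ be the radial solution of
\[
-\Delta\phi+\phi=f'(u)\phi,\qquad \phi(0)=1 .
\]
Theorem \ref{Th1} will follow from the next statement.

\begin{proposition}\label{key}
The function $\phi$ has exactly one zero, and $\phi(r)<0$, $\phi'(r)<0$ for all large $r$.
\end{proposition}

The proof has three steps:
\begin{itemize}
\item in Proposition \ref{alt} we estimate $u$ up to the radius where $f(u)=u$;
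\item in Proposition \ref{inner} we control $\phi$ inside this radius;
\item in Proposition \ref{outer} we control the decaying solution of the linearized equation outside it.
\end{itemize}

\subsection{The setting: logarithmic variables}
Let $s=\log r$, and let a dot denote $\mathrm d/\mathrm ds$. Set
\[
M=-\dot u,\qquad \theta=\frac Mu,\qquad Z=\frac{\dot M}M,\qquad W=r^2\big(\kappa(u^2)-1\big),\qquad Q=2r^2u^2\kappa'(u^2).
\]
Then $M,\theta,Q>0$, and the equation gives $\dot M=Wu$ and
\begin{equation}\label{ode}
W=Z\theta,\qquad \dot\theta=\theta(\theta+Z),\qquad \dot W=2W-Q\theta,\qquad \dot Z=Z(2-Z-\theta)-Q .
\end{equation}
The radial linearized equation is
\begin{equation}\label{lin}
\ddot\phi+(W+Q)\phi=0 .
\end{equation}
Define $u_*>0$ by $\kappa(u_*^2)=1$. As $u$ is not constant and has its maximum at the origin, $u(0)>u_*$. Let $s_*$ be the point where $u=u_*$; a subscript $*$ denotes a value at $s_*$. The functions $W$ and $Z$ are positive on $I=(-\infty,s_*)$ and negative on $(s_*,\infty)$.

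We also introduce
\[
\zeta=\frac2\theta\int_{-\infty}^s\theta^2,\qquad \tau=\frac\zeta\theta,\qquad X=2-Z-\zeta,\qquad n=\theta(2-\zeta)=\theta X+W .
\]
As $s\to-\infty$, $\theta/r^2$ has a positive limit, $Z=2+O(r^2)$, $\zeta=O(r^2)$ and $\tau\to1/2$. From \eqref{ode},
\begin{equation}\label{ode2}
\dot\zeta=\theta(2-\zeta)-Z\zeta,\qquad \dot\tau=2(1-\zeta-Z\tau),\qquad \dot n=2W,\qquad \theta X=\int_{-\infty}^sQ\theta .
\end{equation}
In particular $X>0$. So on $I$ the functions $\theta$ and $n$ are increasing, $0<\zeta<2$, and
\[
\delta:=\frac Wn=\frac Z{2-\zeta}\in(0,1),\qquad X=(2-\zeta)(1-\delta).
\]

\subsection{A priori estimates}
For $0<\delta<1$ let
\[
\Psi(\delta)=\frac{-\log\delta-1+\delta}{(1-\delta)^2}=\sum_{k\ge0}\frac{(1-\delta)^k}{k+2}.
\]
This function is decreasing, $\Psi>1/2$, and $\delta(1-\delta)\Psi'=2\delta\Psi-1$. Moreover $\delta\Psi$ and $\delta e^\Psi$ are increasing and $\delta\Psi<1/2$, because
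\[
\delta\Psi=\frac12-\sum_{k\ge1}\frac{(1-\delta)^k}{(k+1)(k+2)},\qquad (\log\delta+\Psi)'=\frac{2\Psi-1}{1-\delta}.
\]

\begin{lemma}\label{entropy}
Let $\gamma=\kappa'(u^2)/(\kappa(u^2)-1)$. On $I$ the function $\gamma$ is nondecreasing, and
\[
X\le\gamma u^2\theta,\qquad \dot Z\le Z(Z-2-\theta+2\zeta),\qquad \tau\le\Psi(\delta).
\]
In particular $\delta\tau<1/2$ and $\dot\zeta=n(1-\delta\tau)>0$ on $I$.
\end{lemma}

\begin{proof}
By $(K1)$ and $(K3)$, both $\kappa'/\kappa$ and $\kappa/(\kappa-1)$ are positive and nonincreasing on $(u_*^2,\infty)$. Hence $\gamma$ is nondecreasing in $s$. Since $Q\theta=\gamma\,(M^2)^{\textstyle\cdot}$, the last identity in \eqref{ode2} gives $\theta X\le\gamma M^2$, which is the first inequality. It is equivalent to $Q\ge2ZX$, and the second inequality follows from \eqref{ode}.

We also get $\dot W\le2W(1-X)$, and therefore
\[
\dot\delta\le2\delta(1-X-\delta)=-2\delta(1-\delta)(1-\zeta).
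\]
Hence $\Psi(\delta)^{\textstyle\cdot}\ge2(1-\zeta)(1-2\delta\Psi)$. On the other hand $\dot\tau=2(1-\zeta)-2(2-\zeta)\delta\tau$. So $d=\Psi(\delta)-\tau$ satisfies
\[
\dot d+4(1-\zeta)\delta\,d\ge2\zeta\delta\tau>0 .
\]
As $s\to-\infty$ we have $d\to0$ and $4(1-\zeta)\delta\to4$. Multiplying by an integrating factor, we obtain $d\ge0$.
\end{proof}

Suppose that $\Psi(\delta_1)\le\tau_1$. At a point of $I$ where $\tau\ge\tau_1$, the lemma gives $\delta\le\delta_1$, and so $\delta\tau\le\delta_1\Psi(\delta_1)$ and $\delta e^\tau\le\delta_1e^{\Psi(\delta_1)}$. Five values of $\Psi$ yield the following bounds, valid where $\tau\ge\tau_1$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\tau_1&1.5&2&2.16&3&3.6\\ \hline
\delta_1&0.14&0.07&0.0575&0.0213&0.0111\\
\Psi(\delta_1)&1.4955\ldots&1.9993\ldots&2.1540\ldots&2.9966\ldots&3.5911\ldots\\ \hline
\delta\tau\le&0.21&0.14&0.124&0.064&0.04\\
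\delta e^\tau\le&&&0.5&0.43&0.403
\end{array}
\end{equation}

\begin{lemma}\label{num}
On $I$ let
\[
\Theta=\frac{\delta\tau^2(2\tau-5+4\delta\tau)}{1+\delta\tau}.
\]
Then $\Theta\le0$ where $\tau\le\frac94$, and $\Theta\le\min\big\{\frac38,\ \frac34\big(1-\frac9{5\tau}\big)\big\}$ where $\tau\ge\frac94$.
\end{lemma}

\begin{proof}
On the ranges $\tau\le1.5$, $[1.5,2]$, $[2,2.16]$ and $[2.16,2.25]$ we have $\delta\tau\le0.5$, $0.21$, $0.14$ and $0.124$ respectively. In each case $2\tau+4\delta\tau\le5$, which proves the first claim.

For the second claim write
\[
\Theta=\delta\tau^2\Big(2\tau-5+(9-2\tau)\frac{\delta\tau}{1+\delta\tau}\Big).
\]
The two terms in the minimum agree at $\tau=3.6$. Since $\tau^3e^{-\tau}\le1.345$, the table gives
\begin{align*}
\tau\Theta&\le0.6725\,\big(2\tau-5+0.111(9-2\tau)\big)_+&&\text{for }2.25\le\tau\le3,\\
\tau\Theta&\le0.5784\,\big(2\tau-5+0.061(9-2\tau)\big)&&\text{for }3\le\tau\le3.6 .
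\end{align*}
The right-hand sides are convex in $\tau$. At the endpoints they are at most $0,\ 0.897$ and $0.685,\ 1.337$ respectively. These values lie below $\frac34(\tau-1.8)$, so the claim holds for $\tau\le3.6$.

For $\tau\ge3.6$ we have $\Theta\le0.403\,\tau^2e^{-\tau}(2\tau-4.928)$. The function $\tau^2e^{-\tau}(2\tau-4.928)$ is largest at the root $4.324\ldots$ of $\tau^2-5.464\tau+4.928$, where it is less than $0.922$. Hence $\Theta<3/8$.
\end{proof}

The next result shows that if $\tau$ ever becomes large, then $\theta_*$ is small.

\begin{proposition}\label{alt}
At least one of the following holds:
\begin{itemize}
\item[$(A)$] $\tau\le9/4$ on $I$;
\item[$(B)$] there is $T>9/4$ such that $\tau\le T$ on $I$, $\theta_*\le3/(2T)$ and $\zeta_*\le4/3$;
\item[$(C)$] $\theta_*^2\le1/15$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that $(A)$ fails. Where $\tau\ge9/4$ and $\zeta\le4/5$ we have $\delta\tau<1/6$, and so $\dot\tau=2(1-\zeta-(2-\zeta)\delta\tau)>0$. If $\zeta_*\le4/5$, it follows that $(B)$ holds with $T=\tau_*$.

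Otherwise let $s_0\in I$ be the point where $\zeta=4/5$, and put $T=1/n(s_0)$. For $s_0\le s\le s_*$ we have $\tau=\zeta(2-\zeta)/n\le T$. For $s\le s_0$ we have $\tau\le\max\{9/4,\tau(s_0)\}$, and $\tau(s_0)=0.96\,T$. Hence $T>9/4$ and $\tau\le T$ on $I$.

With a subscript $0$ for values at $s_0$, we have
\[
\theta_0=\frac1{1.2\,T},\qquad Z_0=1.2\,\delta_0,\qquad W_0=\frac{\delta_0}T,\qquad j:=\frac{X_0}{\theta_0}=1.44\,T(1-\delta_0).
\]
By \eqref{table}, $\delta_0\le Ce^{-0.96T}$ with $C=0.5$, and with $C=0.403$ if $T\ge4$. Put $\xi_*=u_*/u_0$ and $k=\kappa(u_0^2)-1=W_0/r_0^2$.

\smallskip
{\bf Step 1.} \emph{An upper bound for $k$.} Let $K=K_0(r)$ be the modified Bessel function, so that $\ddot K=r^2K$. The function $u\dot K-\dot uK$ has derivative $r^2f(u)K>0$ and vanishes at $+\infty$. Hence $\theta<rK_1(r)/K_0(r)$. Now $rK_1\le1$ and $K_0\ge\log(2/r)-\gamma_E$, where $\gamma_E$ is Euler's constant. Since $4e^{-2\gamma_E}>1.26$, we get $r^2\ge1.26\,e^{-2/\theta}$. Therefore
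\begin{equation}\label{k}
k\le\frac{Ce^{1.44T}}{1.26\,T}.
\end{equation}

{\bf Step 2.} \emph{A lower bound for $\xi_*$.} Let $\ell=(\kappa'/\kappa)(u_0^2)$. By $(K3)$, for $s\le s_0$,
\[
Q\theta\le2\ell\,r^2\kappa(u^2)uM=\ell\big((M^2)^{\textstyle\cdot}+2r^2uM\big).
\]
On the same range $(r^2uM)^{\textstyle\cdot}=(2-\theta+Z)r^2uM\ge(2-\theta_0)r^2uM$. Integrating and using \eqref{ode2}, we find
\[
j\le\ell u_0^2(1+\mu),\qquad \mu=\frac{2r_0^2}{\theta_0(2-\theta_0)}=\frac{2Z_0}{k(2-\theta_0)}\le\frac{1.5\,\delta_0}k .
\]
The concavity of $\log\kappa$ gives $\ell(u_0^2-u_*^2)\le\log(1+k)$. So $j(1-\xi_*^2)\le\log(1+k)+1.5\,\delta_0$. With \eqref{k} this yields
\[
j\xi_*^2\ge J_C(T):=-\log\Big(e^{-1.44T}+\frac C{1.26\,T}\Big)-(1.44\,T+1.5)\,Ce^{-0.96T}.
\]
The function $J_C$ is increasing and concave on $[9/4,\infty)$; for the first term, recall that a sum of log-convex functions is log-convex. Furthermore
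\[
J_{0.5}(2.25)>1.26,\qquad J_{0.403}(4)>J_{0.5}(4)>2.2,\qquad J_{0.403}(5.5)>2.818 .
\]
Consequently
\begin{equation}\label{J}
j\xi_*^2\ge J:=\begin{cases}0.512\,T&\text{if }T\le5.5,\\ 2.8&\text{if }T>5.5,\end{cases}
\qquad\text{and}\qquad \xi_*^2\ge\frac J{1.44\,T}.
\end{equation}

{\bf Step 3.} \emph{The growth of $M$.} On $[s_0,s_*)$ put $\xi=u/u_0$. Since $M\ge M_0$ there, $s-s_0\le(1-\xi)/\theta_0$. By Lemma \ref{entropy}, $\gamma u_0^2\ge j$ there, so $\kappa(u^2)-1\le ke^{-j(1-\xi^2)}$. Thus
\[
W\le W_0e^{E(\xi)},\qquad E(\xi)=2.4\,T(1-\xi)-j(1-\xi^2).
\]
From $(M^2)^{\textstyle\cdot}=2WuM$ we obtain
\[
\eta:=\frac{M_*^2}{M_0^2}-1\le1.44\,T\delta_0\int_{\xi_*}^12\xi e^{E(\xi)}\ud\xi .
\]
Note that $E$ is convex and $E(1)=0$. Also, as $\theta_0^2j\le1/T$,
\begin{equation}\label{thstar}
\theta_*^2=\frac{(1+\eta)\theta_0^2}{\xi_*^2}\le\frac{1+\eta}{TJ}.
\end{equation}

If $T\le5.5$, then $\xi_*\ge0.596$ by \eqref{J}, and $E(0.596)\le0.042\,T+0.93\,T\delta_0$. Hence
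\[
\eta\le0.93\,T\delta_0\exp(0.042\,T+0.93\,T\delta_0).
\]
After inserting $\delta_0\le0.5\,e^{-0.96T}$, the right-hand side decreases in $T$, and at $T=9/4$ it is less than $0.15$. By \eqref{thstar}, $\theta_*^2\le1.15/(0.512\,T^2)<9/(4T^2)$. Finally $2-\zeta_*=n_*/\theta_*\ge1/(T\theta_*)\ge2/3$. So $(B)$ holds.

If $T>5.5$, then $1.44\,T\delta_0<0.02$. Evaluating $E$ at the lower bound for $\xi_*$ in \eqref{J}, we get $E\le0.96\,T+2.82-2\sqrt{2.8\,T}$ on $[\xi_*,1]$, this bound being positive. Hence
\[
\eta\le0.581\,T\exp\big(2.82-2\sqrt{2.8\,T}\big).
\]
The right-hand side decreases in $T$, and at $T=5.5$ it is less than $0.022$. By \eqref{thstar}, $\theta_*^2\le1.022/15.4<1/15$. So $(C)$ holds.
\end{proof}

\subsection{The linearized equation in the inner region}
Following \cite{CZZ}, let
\begin{equation}\label{U}
U=(Z-1)\phi-\dot\phi .
\end{equation}
By \eqref{ode} and \eqref{lin}, $\dot U=\phi-(Z-1)U$. Where $U\neq0$, the function $y=-1-\phi/U$ therefore satisfies
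\begin{equation}\label{ric}
\dot y=y^2+2Z(1+y),\qquad \dot U=-(y+Z)U .
\end{equation}
As $s\to-\infty$ we have $U=1+O(r^2)$ and $y=-2+O(r^2)$.

\begin{proposition}\label{inner}
Let $\beta\ge0$ be a constant such that $\Theta\le\beta$ on $I$ and $\beta\zeta_*\theta_*<1$. Then $U>0$ on $(-\infty,s_*]$ and
\[
y_*\le\Big(\frac1{\theta_*}-\beta\zeta_*\Big)^{-1}.
\]
\end{proposition}

\begin{proof}
On $(-\infty,s_*]$ define
\[
b=\frac\theta{1-\beta\zeta\theta},\qquad P=1+\zeta+\zeta^2,\qquad \bar y=b-ZP .
\]
We claim that $\mathcal R:=\dot{\bar y}-\bar y^2-2Z(1+\bar y)\ge0$ on $I$.

We have $\dot b=b^2(1+Z/\theta+\beta\dot\zeta)$. Using the bound for $\dot Z$ in Lemma \ref{entropy} and the formula for $\dot\zeta$ in \eqref{ode2}, we get, with $P'=1+2\zeta$,
\begin{multline*}
\mathcal R\ge\beta b^2\dot\zeta+Z\Big\{\frac{b^2}\theta+2b(P-1)+\theta P-\theta(2-\zeta)P'\\
+2P(1-\zeta)-2+Z(P-P^2+\zeta P')\Big\}.
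\end{multline*}
Now $b\ge\theta$ and $b^2/\theta\ge\theta+2\beta\zeta\theta^2$. Moreover
\[
3P-1-(2-\zeta)P'=5\zeta^2,\qquad P(1-\zeta)-1=-\zeta^3,\qquad P-P^2+\zeta P'=-\zeta^3(2+\zeta).
\]
Since $Z=(2-\zeta)\delta$, $Z(2+\zeta)\le4\delta$ and $\dot\zeta=\theta(2-\zeta)(1-\delta\tau)$, we obtain
\begin{align*}
\mathcal R&\ge\beta\theta^2\dot\zeta+Z\big\{2\beta\zeta\theta^2+5\theta\zeta^2-(2+4\delta)\zeta^3\big\}\\
&=(2-\zeta)\theta^3(1+\delta\tau)(\beta-\Theta)\ge0 .
\end{align*}
This proves the claim.

Let $(-\infty,s_1)\subset I$ be the largest interval on which $U>0$. There $D=\bar y-y$ satisfies $\dot D\ge(\bar y+y+2Z)D$. Both $D$ and the coefficient are $O(r^2)$ as $s\to-\infty$, so $D\ge0$. By \eqref{ric}, $\dot U/U\ge-\bar y-Z$ is bounded below near $s_1$. Hence $U(s_1)>0$ and $s_1=s_*$. Since $Z_*=0$, we conclude that $y_*\le b_*$.
\end{proof}

\subsection{The linearized equation in the outer region}
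Since $1-f'(u)\to1-\kappa(0)>0$, equation \eqref{lin} has a solution $\psi$ which is positive for large $r$ and decays exponentially together with its derivative.

\begin{proposition}\label{outer}
We have $\psi>0$ on $[s_*,\infty)$, and $\sigma=-\dot\psi_*/\psi_*$ belongs to $(0,1)$. Moreover
\begin{equation}\label{ext}
\frac1\sigma<\frac1{\theta_*}+c
\end{equation}
in each of the following cases:
\[
(a)\ \ c=1;\qquad (b)\ \ \theta_*\le\tfrac23,\ c=\tfrac65\theta_*;\qquad (c)\ \ \theta_*^2\le\tfrac1{15},\ c=\tfrac14 .
\]
\end{proposition}

\begin{proof}
Write $\mathcal Lw=\ddot w+(W+Q)w$. From \eqref{ode},
\[
\mathcal Lu=Qu,\qquad \mathcal LM=2Wu,\qquad \mathcal L(M/r)=M/r .
\]
For each of these three functions $w$,
\begin{equation}\label{wr}
(\dot w\psi-w\dot\psi)(s)=-\int_s^\infty\psi\,\mathcal Lw .
\end{equation}
Take $w=M$. If $\psi$ had a last zero $s_1\ge s_*$, the left-hand side would be negative at $s_1$ and the right-hand side positive. So $\psi>0$ on $[s_*,\infty)$. The choices $w=M$, $M/r$ and $u$ then show that on this interval
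\[
0<S:=Z\psi-\dot\psi<\psi\qquad\text{and}\qquad \psi/u\ \text{ is increasing}.
\]
In particular $0<\sigma<1$.

\smallskip
{\bf Step 1.} \emph{Case $(a)$.} We have $\dot S=Z(2\psi-S)$. Hence $\Lambda=(M+u)S-M\psi$ satisfies $\dot\Lambda=uZ(2\psi-S)<0$ for $s>s_*$. As $\Lambda\to0$ at infinity, $\Lambda_*>0$. This is \eqref{ext} with $c=1$.

\smallskip
{\bf Step 2.} \emph{Reduction to the cubic nonlinearity.} Let $c>0$ and take $w=u+cM$ in \eqref{wr}. This gives
\[
u_*\psi_*\big((1+c\theta_*)\sigma-\theta_*\big)=2\int_{s_*}^\infty r^2u\psi\,\chi\ud s,\qquad \chi=c\big(1-\kappa(u^2)\big)-u^2\kappa'(u^2).
\]
We must show that this integral is positive. Use $\xi=u/u_*$ as the variable and put $\nu=2/\theta_*$. Up to a positive constant the integral equals
\[
\int_0^1m(\xi)\,\xi^2e^{-\nu\xi}\chi\ud\xi,\qquad m=\frac\psi u\cdot\frac1M\cdot r^2e^{\nu\xi}.
\]
For $s>s_*$ the function $M$ decreases, and $(2s+\nu\xi)^{\textstyle\cdot}=2-2M/M_*>0$. So the three factors of $m$ increase with $s$, and $m$ is strictly decreasing in $\xi$. By $(K2)$, $\chi$ is decreasing in $\xi$, and it changes sign. It therefore suffices to prove
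\[
\mathcal I:=\int_0^1\xi^2e^{-\nu\xi}\chi\ud\xi\ge0 .
\]
Write $1-\kappa$ as the integral of $\kappa'$ and exchange the order of integration. We get
\[
\mathcal I=u_*^2\int_0^1\kappa'(u_*^2\xi^2)\,\omega(\xi)\ud\xi,\qquad
\omega(\xi)=\xi^4e^{-\nu\xi}\Big(2c\int_0^1z^2e^{\nu\xi(1-z)}\ud z-1\Big).
\]
The last bracket increases with $\xi$, and $\kappa'$ is positive and nondecreasing. Hence $\mathcal I\ge0$ provided $\int_0^1\omega\ge0$, that is,
\begin{equation}\label{A}
c(A_2-A_4)\ge A_4,\qquad\text{where } A_i=\int_0^1\xi^ie^{-\nu\xi}\ud\xi .
\end{equation}

{\bf Step 3.} \emph{Cases $(b)$ and $(c)$.} Integration by parts gives $\nu A_i\le iA_{i-1}$, so $A_4\le3\theta_*^2A_2$. In case $(c)$ this means $A_4\le A_2/5$, which is \eqref{A}.

In case $(b)$ we have $\nu\ge3$ and $c=2.4/\nu$. From $e^\nu A_i=\sum_{l\ge0}i!\,\nu^l/(l+i+1)!$ we find
\begin{align*}
e^\nu\big(2.4(A_2-A_4)-\nu A_4\big)&=\frac8{25}+\frac{24}5\sum_{l\ge1}\frac{l^2+4l-17}{(l+5)!}\,\nu^l\\
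&\ge\frac8{25}-\frac{2\nu}{25}-\frac{\nu^2}{210}+\frac{\nu^3}{2100}+\frac{\nu^4}{5040}+\frac{\nu^5}{27000}.
\end{align*}
This polynomial is convex for $\nu\ge3$. At $\nu=4$ its value exceeds $0.04$ and its derivative lies in $(0,0.004)$. So it is positive for $\nu\ge3$, and \eqref{A} follows.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

\begin{proof}[Proof of Proposition \ref{key}]
According to the alternatives of Proposition \ref{alt}, choose
\[
(A):\ \beta=0,\ c=1;\qquad (B):\ \beta=\tfrac34\big(1-\tfrac9{5T}\big),\ c=\tfrac65\theta_*;\qquad (C):\ \beta=\tfrac38,\ c=\tfrac14 .
\]
In each case $\Theta\le\beta$ on $I$ by Lemma \ref{num}, and
\[
\beta\zeta_*+c\le1,\qquad \beta\zeta_*\theta_*<1 .
\]
In case $(B)$ we also have $\theta_*\le2/3$. So Propositions \ref{inner} and \ref{outer} apply. They give
\[
0<\frac{1-\sigma}\sigma<\frac1{\theta_*}+c-1\le\frac1{\theta_*}-\beta\zeta_*,\qquad\text{hence}\qquad y_*<\frac\sigma{1-\sigma}.
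\]
At $s_*$ we have $\phi=-(1+y)U$ and $\dot\phi=yU$. The constant Wronskian is therefore
\[
\phi\dot\psi-\dot\phi\psi=U_*\psi_*\big(\sigma-(1-\sigma)y_*\big)>0 .
\]
Thus $\phi/\psi$ decreases strictly to $-\infty$ on $[s_*,\infty)$. On $I$ the function $r\phi/M$ is strictly decreasing, since its derivative is $-rU/M$. Hence $\phi$ has exactly one zero and is negative after it.

For large $s$ we have $W+Q<0$, so $\ddot\phi<0$. If $\dot\phi$ stayed nonnegative, then $\phi$ and $\dot\phi$ would be bounded, and the Wronskian would tend to zero. So $\dot\phi<0$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} completed]
By Proposition \ref{key}, $\phi\notin H^1$, so the radial kernel is trivial. By Sturm's oscillation theorem the radial Morse index is one. In the first angular mode, $-u'$ is a positive solution of the linearized equation. Hence the operator in that mode is nonnegative, with kernel spanned by $u'$, and in the higher modes it is positive. This proves the assertions on the index and the kernel.

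For $a>0$ let $u_a$ be the radial solution of the differential equation with $u_a(0)=a$. Its energy $\mathcal E=\frac12(u_a')^2+F(u_a)-\frac12u_a^2$ is nonincreasing in $r$. Let $\mathcal N$ be the set of $a$ for which $u_a$ has a zero. Let $\mathcal P$ be the set of $a$ for which $\mathcal E$ becomes negative while $u_a$ is still positive. These sets are open and disjoint. Let $\mathcal G$ be the complement of their union.

Note that $F(t)<t^2/2$ on $(0,u_*]$. So if $a\notin\mathcal P$, every critical point of $u_a$ before its first zero is a strict maximum, and $u_a$ decreases as long as it is positive. If $a\in\mathcal G$, the limit of $u_a$ is a zero of $f(t)-t$ with $F(t)\ge t^2/2$, so it is $0$. It follows that $\mathcal G$ is exactly the set of heights of positive radial solutions of \eqref{eq}.

Let $a\in\mathcal G$. By Proposition \ref{key} we can fix $r_1$ such that $\phi(r_1)<0$, $\phi'(r_1)<0$ and $f'<1$ on $[0,2u_a(r_1)]$. Let $a'$ be close to $a$ and put $w=u_{a'}-u_a$. Since $\phi=\partial_au_a$, both $w(r_1)$ and $w'(r_1)$ have the sign of $a-a'$. For $r\ge r_1$, as long as $0<u_{a'}<2u_a(r_1)$, the function $(rw')'$ has the sign of $w$, so $|w|$ increases.

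If $a'>a$, this forces $u_{a'}$ to vanish, so $a'\in\mathcal N$. If $a'<a$ and $a'\notin\mathcal P$, then $u_{a'}$ decreases and stays above $w(r_1)>0$. This is impossible both for $a'\in\mathcal N$ and for $a'\in\mathcal G$. Thus every point of $\mathcal G$ has $\mathcal P$ immediately to its left and $\mathcal N$ immediately to its right.

Suppose that $a_1<a_2$ both lie in $\mathcal G$. The component of $\mathcal N$ which starts at $a_1$ ends at a point of $\mathcal G$, and that point has $\mathcal N$ immediately to its left. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{s3}

\subsection{Functional setting}
Let $F,G$ be as in \eqref{model} and put $\lambda=1/V_0$. A dilation which preserves the energy turns \eqref{sys} into
\begin{equation}\label{sysl}
-\Delta u+u=\lambda g(v),\qquad -\Delta v+v=\lambda f(u).
\end{equation}
The energy becomes
\[
\Phi_\lambda(u,v)=\langle u,v\rangle-\lambda\int_{\R^2}\big(F(u)+G(v)\big),
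\]
where $\langle\cdot,\cdot\rangle$ is the inner product of $H^1(\R^2)$ and $\|\cdot\|$ is its norm.

We use the following result of de Figueiredo, do \'O and Zhang \cite{DJJ}, which is also recalled in \cite[Section 2]{CZ}. It applies for every $\lambda>0$, because $tf(t)e^{-4\pi t^2}$ and $tg(t)e^{-4\pi t^2}$ tend to infinity.

\begin{theoremletter}\label{ThA}
For $\lambda>0$ and $w\in H^1(\R^2)\setminus\{0\}$, the number
\[
\Sigma_\lambda(w)=\sup\big\{\Phi_\lambda(tw+\varphi,tw-\varphi):\ t\ge0,\ \varphi\in H^1(\R^2)\big\}
\]
is finite. System \eqref{sysl} has a ground state, whose energy is $c(\lambda)=\inf_w\Sigma_\lambda(w)>0$.
\end{theoremletter}

Each $\Sigma_\lambda(w)$ is convex in $\lambda$, hence continuous. So $c$ is upper semicontinuous.

Solutions of \eqref{sysl} are smooth and vanish at infinity. They satisfy $u=\lambda\mathcal K*g(v)$ and $v=\lambda\mathcal K*f(u)$, where $\mathcal K=K_0(|x|)/2\pi$ has integral one. In particular
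\begin{equation}\label{sup}
\|u\|_\infty\le\lambda g(\|v\|_\infty),\qquad \|v\|_\infty\le\lambda f(\|u\|_\infty).
\end{equation}
Since $tf\ge4F$ and $tg\ge4G$, every solution also satisfies
\begin{equation}\label{en}
\Phi_\lambda(u,v)=\lambda\int\Big(\tfrac12f(u)u-F(u)+\tfrac12g(v)v-G(v)\Big)\ge\frac\lambda4\int\big(f(u)u+g(v)v\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th2}$(i)$]
Let $f=g$. Subtracting the equations and testing with $u-v$ gives
\[
\|u-v\|^2=-\lambda\int(f(u)-f(v))(u-v)\le0 .
\]
So $u=v$. In the same way the two components of a solution of the linearized system coincide. By Remark \ref{rem} and Theorems \ref{Th1} and \ref{ThA}, it remains to show that a ground state $(u,u)$ has constant sign.

Suppose that its positive and negative parts $u^\pm$ are both nonzero. Then $\|u^\pm\|^2=\lambda\int f(u^\pm)u^\pm$. Since $F$ is convex and $f(t)/t$ is increasing for $t>0$,
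\[
c(\lambda)\le\Sigma_\lambda(u^\pm)=\max_{t\ge0}\Phi_\lambda(tu^\pm,tu^\pm)=\Phi_\lambda(u^\pm,u^\pm).
\]
Adding the two inequalities gives $2c(\lambda)\le c(\lambda)$, which is false. The strong maximum principle now gives $|u|>0$.
\end{proof}

From now on $q$ and $B$ are fixed, $\lambda\ge1$, and $p$ is large in terms of $q$ and $B$. The letter $C$ denotes constants depending only on $q$ and $B$, while $C_p$ may also depend on $p$. No constant depends on $\lambda$.

\subsection{An upper bound for the least energy}

\begin{lemma}\label{level}
We have $c(\lambda)\le C\min\{p^{-1/2},\lambda^{-1/(q+2)}\}$.
\end{lemma}

\begin{proof}
Let $D$ be a disc of radius $\varrho\le1$, and denote averages over $D$ by a bar. Take $w=\mathcal K*(1_D/|D|)$. Then $\langle\varphi,w\rangle=\bar\varphi$ for all $\varphi$, and
\[
\Gamma:=\|w\|^2=\bar w\ge\mathcal K(2\varrho)\ge(1+|\log\varrho|)/C .
\]
In particular $\|\varphi\|^2\ge\bar\varphi^2/\Gamma$. Put $a=t\bar w+\bar\varphi$ and $b=t\bar w-\bar\varphi$. By Jensen's inequality,
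\[
\Phi_\lambda(tw+\varphi,tw-\varphi)\le\frac{ab}\Gamma-\lambda|D|\big(F(a)+G(b)\big).
\]
Suppose that $a_1,b_1>0$ satisfy
\begin{equation}\label{ab}
\lambda|D|\min\{F(a_1),G(b_1)\}\ge a_1b_1/\Gamma .
\end{equation}
Since $F(t)/t^2$ and $G(t)/t^2$ increase with $|t|$, the right-hand side above is nonpositive when $\max\{|a|/a_1,|b|/b_1\}\ge1$. Hence $c(\lambda)\le a_1b_1/\Gamma$.

First take $\varrho=e^{-p}$, $a_1=e^3$ and $b_1=\sqrt p$. The left-hand side of \eqref{ab} is at least $\pi e^p$, and $a_1b_1/\Gamma\le Cp^{-1/2}$. Next take $\varrho=1$, $a_1=2$ and $b_1=C_1\lambda^{-1/(q+2)}$. As $G(t)\ge|t|^{q+2}$ and $F(2)\ge2^p$, condition \eqref{ab} holds if first $C_1$ and then $p$ are large. These two choices give the two bounds.
\end{proof}

\subsection{A priori estimates for ground states}
Fix $b_0\in(0,1/B]$ such that $g(t)\le t/2$ on $[0,b_0]$, and let $\varepsilon=1/(4q+8)$. From the formula in Remark \ref{rem},
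\begin{equation}\label{f}
f(t)\le Cp\,t^{p+1}\ \ \text{ on }[0,1],\qquad \frac{f'(t)}{f(t)}\le\frac{p+1}t+8\pi t\ \ \text{ on }(0,\infty).
\end{equation}
The second inequality holds because the last factor of $\kappa$ is concave and vanishes at $0$.

\begin{proposition}\label{gap}
For $p$ large, every ground state $(u,v)$ of \eqref{sysl} with $\lambda\ge1$ has the following properties:
\begin{itemize}
\item[$1)$] if $\|v\|_\infty\le B$, then $\|v\|_\infty\le b_0$;
\item[$2)$] $\|v\|_\infty\le b_0/2+C_p\lambda^{-\varepsilon}\log(2+\lambda)$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $a_0\in(0,1)$ by $\lambda f(a_0)=b_0/4$. By \eqref{f}, $a_0\ge\lambda^{-\varepsilon}/2$ for $p$ large. Let $h=\lambda|f(u)|1_{\{|u|>a_0\}}$. Lemma \ref{level} gives $c(\lambda)\le Cp^{-1/4}\lambda^{-2\varepsilon}$. So by \eqref{en},
\[
\|h\|_1\le4c(\lambda)/a_0\le Cp^{-1/4}\lambda^{-\varepsilon}.
\]
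We have $|v|\le b_0/4+\mathcal K*h$. Splitting the kernel at a radius $\varrho\le1/2$ gives
\[
\mathcal K*h\le C|\log\varrho|\,\|h\|_1+C\varrho^{1/2}\|h\|_2 .
\]
Choose $\varrho$ to be a small fixed multiple of $(2+\|h\|_2)^{-2}$. Then
\begin{equation}\label{star}
\|v\|_\infty\le\frac{b_0}2+Cp^{-1/4}\lambda^{-\varepsilon}\log(2+\|h\|_2).
\end{equation}

{\bf Step 1.} Assume $\|v\|_\infty\le B$. Since $\mathcal K,\nabla\mathcal K\in L^1$, we have $|u|+|\nabla u|\le C\lambda$. By \eqref{f}, the function $\log f(\max\{|u|,a_0\})$ is Lipschitz with constant $Cp\lambda^2$. So either $\|h\|_\infty\le b_0$, or $h\ge\|h\|_\infty/2$ on a disc of radius $(Cp\lambda^2)^{-1}$. In both cases $\|h\|_\infty\le Cp^2\lambda^4$, and hence $\|h\|_2\le Cp\lambda^2$. The last term in \eqref{star} then tends to zero as $p\to\infty$, uniformly in $\lambda\ge1$. This proves $1)$.

\smallskip
{\bf Step 2.} Let $w=(|u|-2)^+$ and $\Omega=\{|u|>2\}$. By \eqref{en}, $|\Omega|\le C2^{-p}c(\lambda)/\lambda$. We claim that $\|w\|\le1/3$ for $p$ large.

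We may assume $w\ne0$. Put $\hat w=w/\|w\|$, $m=q+3$ and $N=\sqrt{2m}$. As $g$ is increasing, $|g(v)|\hat w\le Ng(v)v+g(\hat w/N)\hat w$. Testing the first equation with $w\operatorname{sign}u$ therefore gives
\[
\|w\|\le\lambda\int_\Omega|g(v)|\hat w\le4Nc(\lambda)+\lambda|\Omega|^{1-1/m}\,\|g(\hat w/N)\hat w\|_m .
\]
The Trudinger--Moser inequality \cite{Cao} states that $\int(e^{\alpha z^2}-1)$ is bounded on $\{\|z\|\le1\}$ for $\alpha<4\pi$. Since $tg(t)\le C(e^{5\pi t^2}-1)$, it bounds the last norm by $C$. By Lemma \ref{level},
\[
\lambda|\Omega|^{1-1/m}\le C2^{-p/2}\lambda^{1/m}c(\lambda)^{1-1/m}\le C2^{-p/2}.
\]
So $\|w\|\le Cp^{-1/2}$, which proves the claim.

On $\Omega$ we have $f(u)^2\le C_pe^{20\pi w^2}$, and outside $\Omega$ we have $f(u)^2\le C_pf(u)u$. The claim, the Trudinger--Moser inequality and \eqref{en} give $\|f(u)\|_2\le C_p$. Thus $\|h\|_2\le C_p\lambda$, and $2)$ follows from \eqref{star}.
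\end{proof}

\subsection{Existence of two ground states}

\begin{proof}[Proof of Theorem \ref{Th2}$(ii)$]
Fix $p$ so large that Proposition \ref{gap} holds and $f(t)\le t/2$ on $[0,1/2]$. Let $\mathcal A$ be the set of $\lambda\ge1$ for which some ground state has $\|v\|_\infty\le b_0$. Let $\mathcal B$ be the set of $\lambda\ge1$ for which some ground state has $\|v\|_\infty\ge B$.

By Theorem \ref{ThA} and Proposition \ref{gap}, $\mathcal A\cup\mathcal B=[1,\infty)$, and $\mathcal A$ contains all large $\lambda$. If $\lambda=1$ and $\|v\|_\infty\le b_0$, then \eqref{sup} gives $\|v\|_\infty\le\|v\|_\infty/4$, so the solution is trivial. Hence $1\in\mathcal B\setminus\mathcal A$.

We show that both sets are closed. Let $\lambda_i\to\lambda$ in $[1,\infty)$, and let $(u_i,v_i)$ be corresponding ground states. By Proposition \ref{gap} and \eqref{sup} they are bounded in $L^\infty$. Since $f$ and $g$ are superlinear at $0$, \eqref{sup} also bounds $\|v_i\|_\infty$ away from zero. By \eqref{en}, $f(u_i)$ and $g(v_i)$ are bounded in $L^2$, so $(u_i,v_i)$ is bounded in $H^1\times H^1$.

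Translate so that $|v_i(0)|=\|v_i\|_\infty$. A subsequence converges in $C^1_{\rm loc}$ and weakly in $H^1\times H^1$ to a solution $(u,v)$ of \eqref{sysl}, with $\|v\|_\infty=\lim\|v_i\|_\infty>0$. By Fatou's lemma in \eqref{en} and the upper semicontinuity of $c$,
\[
\Phi_\lambda(u,v)\le\liminf_{i\to\infty}c(\lambda_i)\le c(\lambda).
\]
So $(u,v)$ is a ground state, and $\mathcal A$ and $\mathcal B$ are closed.

Since $[1,\infty)$ is connected, there is $\lambda\in\mathcal A\cap\mathcal B$, and necessarily $\lambda>1$. The theorem follows with $V_0=1/\lambda$.
\end{proof}

\end{document}
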